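\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\MUG}{MU^{((G))}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\supp}{supp}

\title{On the Steenrod squares of spectra with sparse homology and the gap theorem for cyclic $2$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study spectra whose integral homology, with arbitrary torsion, is concentrated in degrees divisible by a large power $N$ of $2$. We prove that a non-zero Steenrod square other than the Bockstein must span at least $N^{1/4-o(1)}$ non-zero homology groups, and at least $N^{1/2-o(1)}$ for infinitely many $N$. The case of two homology groups contains the theorem of Hill, Hopkins and Ravenel that there are no Kervaire invariant one elements of order two above dimension $126$. The proof uses the gap theorem for all of the groups $C_{2^k}$, together with two induction theorems for $BP_*BP$-comodules. As an application, we show that only finitely many iterated doubles of a non-trivial finite module over the Steenrod algebra can be realized with mod $2$ Moore cells.
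\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $G=C_{2^k}$. The slices of the norm $\MUG$ of Real bordism, and of its periodic localizations, are built from $H\underline{\ZZ}$ and representation spheres. Their homotopy groups therefore lie in the positive and negative cones of the $RO(G)$-graded coefficients of $H\underline{\ZZ}$. Sikora and Yan \cite{SY} computed both cones for every $k$.

The main reason to want these coefficients is what they say about non-equivariant homotopy theory. The vanishing of a few groups in the negative cone gives the Gap Theorem of Hill, Hopkins and Ravenel \cite{HHR}, and for $G=C_8$ this solves the Kervaire invariant problem above dimension $126$. The Gap Theorem holds for every cyclic $2$-group, so one may ask what the larger groups imply.

The main goal of this paper is to give an answer. The non-existence of Kervaire elements of order two is the first of an infinite sequence of non-realization theorems, one for each group $C_{2^k}$.

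\subsection*{Sparse homology}
Call a bounded below $2$-local spectrum \emph{$N$-sparse} if its integral homology is concentrated in degrees divisible by $N$. Which Steenrod operations can be non-zero on such a spectrum?

If $16$ divides $N$ and the Bockstein is zero, then all positive degree operations vanish, by Adams' decomposition of $Sq^{2^j}$ into secondary operations \cite{Adams}. If the Bockstein is non-zero, that argument only shows that the first non-zero $Sq^{2^j}$ with $j\geq1$ takes values in the image of $Sq^1$. This case is difficult even with two homology groups. A complex $S/2\cup e^{2^{j+1}}$ with $Sq^{2^{j+1}}\neq0$ exists if and only if the $(2^{j+1}-2)$-stem contains an element of order two and Kervaire invariant one \cite{BJM,Cohen}. By \cite{HHR}, this is impossible for $j\geq7$.

With more homology groups there is no formal reduction to this case, because the intermediate cells cannot be removed. Our main result, Theorem \ref{thm main}, allows a number of intermediate groups that is polynomial in $N$.

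\begin{theorem*}
Let $k\geq3$ and put
\[
h=2^{k-1},\qquad N=2^{h+k+1},\qquad \ell=2^{h/2-1}=\sqrt{N/16h}.
\]
Let $X$ be $N$-sparse. If $i\geq2$ and $Sq^i\colon H^a(X;\FF_2)\to H^{a+i}(X;\FF_2)$ is non-zero, then $H_d(X)\neq0$ for more than $\ell$ values of $d$ in the interval $[a-1,a+i]$.
\end{theorem*}

The homology groups themselves are arbitrary, and so are the distances between them. The first values are as follows.
\[
\begin{array}{c|cccc}
G&C_8&C_{16}&C_{32}&C_{64}\\\hline
N&2^8&2^{13}&2^{22}&2^{39}\\
\ell&2&8&128&32768
\end{array}
\]
For a $2^r$-sparse spectrum with any $r\geq8$, the resulting bound is $\frac14(2^r/r)^{1/4}$; see Corollary \ref{cor all r}.

\subsection*{The action of the generator}
A generator $\gamma$ of $G$ acts on a formal group of height $h$ over $\FF_2$ by an automorphism $x+x^2+\cdots$. It therefore acts on the derived fiber of $BP_*X$ at this formal group. In Proposition \ref{prop fixed} we deduce from the Gap Theorem that this action is trivial for every finite $N$-sparse spectrum. No bound on the number of homology groups is needed here.

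\subsection*{Induction method}
The main difficulty is to show that $\gamma$ sees Steenrod operations. For general comodules it does not. For example, $t_1^{16}+v_4t_1$ is a cocycle modulo $(2,v_1,v_2,v_3)$ that detects $Sq^{32}$, and it vanishes on every strict automorphism of a formal group law of height $4$.

We show that a cancellation of this kind at height $h$ requires exponentially many homology groups. The two induction theorems, Theorems \ref{thm induction A} and \ref{thm induction B}, let us double the number of homology groups under control each time the height increases by two. This is where groups larger than $C_8$ enter.

\subsection*{Doubles and cup squares}
For a module $M$ over the Steenrod algebra, let $\Phi^rM$ be its $r$-th double: degrees are multiplied by $2^r$, and $Sq^{2^ri}$ acts as $Sq^i$. Adams' theorem says that if $M$ has non-trivial action, then $\Phi^rM$ is not realizable for $r\geq4$. Corollary \ref{cor doubles} gives an analogue for Moore cells.

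\begin{corollary*}
Let $M$ be a finite module with non-trivial action. Then $H^*(S/2;\FF_2)\otimes\Phi^rM$ is the cohomology of a finite spectrum for only finitely many $r$.
\end{corollary*}

The bound on $r$ is logarithmic in the degree of the first non-zero operation on $M$. Corollary \ref{cor spaces} gives vanishing ranges for cup squares and Stiefel--Whitney classes.

\subsection*{Related work}
The coefficients of $H\underline{\ZZ}$ for cyclic groups have been studied further by Basu--Dey \cite{BD}, Dugger--Hazel \cite{DH} and Zhang \cite{Zhang}. Periodic theories built from $\MUG$ for general $k$, and their relation to Lubin--Tate spectra, are studied in \cite{BHSZ} and \cite{BHLSZ}.

The idea of detecting Kervaire classes on a finite subgroup of a Morava stabilizer group is due to Ravenel \cite{Rav78}. For $C_8$, the formal group in Construction \ref{cons kappa} is the reduction of the one in the Detection Theorem of \cite{HHR}. Our algebraic input is a computation of Miller--Ravenel--Wilson \cite{MRW}. At odd primes, the groups $\Ext^1$ in Section \ref{sec cocycles} were determined by Miller--Wilson \cite{MW}.

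Kuhn \cite{Kuhn95} applied Adams' theorem to modules with large gaps, assuming that the Bockstein vanishes in high degrees. For spaces, Schwartz \cite{Schwartz} and Kuhn \cite{Kuhn08} obtained non-realization theorems without this assumption, by unstable methods. Kuhn's local realization conjecture concerns modules $L\otimes\Phi^rM$ with $L$ an arbitrary finite module and $M$ two-dimensional. Our corollary is complementary: $L$ is two-dimensional and $M$ is arbitrary.

\subsection{Notation and conventions}
We fix $k\geq3$ and define $h$, $N$ and $\ell$ as above. We write $G=C_{2^k}$ and let $\gamma$ be a generator. Homology without indicated coefficients has coefficients in $\ZZ_{(2)}$.

Let $\Gamma=BP_*BP=BP_*[t_1,t_2,\ldots]$. For $1\leq n\leq\infty$ we put
\[
I_n=(2,v_1,\ldots,v_{n-1}),\qquad A_n=BP_*/I_n,\qquad\Gamma_n=\Gamma/I_n.
\]
Comodules are graded left comodules, with coaction $\psi$. A $\Gamma_n$-comodule is called \emph{free} if it is finitely generated and free over $A_n$. A \emph{cocycle} is a homogeneous $c\in\Gamma_n$ with $\Delta c=c\otimes1+1\otimes c$, and a \emph{coboundary} is an element $\eta_Rx-\eta_Lx$. For finite $n$ we use the standard facts that the primitives of $A_n$ are $\FF_2[v_n]$ and that
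\begin{equation}\label{eq right unit}
\eta_Rv_{n+1}=v_{n+1}+v_nt_1^{2^n}+v_n^2t_1\quad\text{in }\Gamma_n;
\end{equation}
see \cite[Section 4.3]{Green}.

\subsection{General assumption}
All spectra are $2$-local. We prove nothing at odd primes. We also do not know whether our bound is optimal. In particular, we do not decide whether a $256$-sparse spectrum can have any non-zero $Sq^i$ with $i\geq2$.

\section{Basics}
In this section we attach two comodules to a spectrum with even homology, for each invariant prime ideal. We then relate them to Steenrod operations and to automorphisms of formal groups.

\subsection{Even spectra and their sections}
\begin{definition}
The \emph{support} of a bounded below spectrum $X$ is $\supp X=\{d\mid H_d(X)\neq0\}$. Its cardinality is the \emph{length} of $X$. We call $X$ \emph{even} if $\supp X\subset2\ZZ$.
\end{definition}

Let $X$ be even. Choose a presentation $0\to R_d\to F_d\to H_d(X)\to0$ by free $\ZZ_{(2)}$-modules for each $d\in\supp X$. Give $X$ a cell structure whose cellular chain complex is the sum of the complexes $R_d\to F_d$, in degrees $d+1$ and $d$. When $X$ is finite we take finite presentations. Since the maps $R_d\to F_d$ are injective, every subcomplex is even, with support contained in $\supp X$.

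For even integers $a\leq b$, the quotient of skeleta
\[
X[a,b]=X^{(b+1)}/X^{(a-1)}
\]
is called a \emph{section} of $X$. Its support is $\supp X\cap[a,b]$. Its mod $2$ cohomology agrees with that of $X$ in degrees $a,\ldots,b+1$, compatibly with Steenrod operations. A finite section of length one is a wedge of spheres $S^d$ and Moore spectra $\Sigma^dS/2^m$.

A \emph{cut} of $X$ is a cofiber sequence $X'\to X\to X''$ in which $X'$ is a skeleton of odd dimension. If a spectrum $E$ has even, torsion-free homotopy groups, the Atiyah--Hirzebruch spectral sequence for $E_*X$ collapses. Thus $E_*X$ is even, and every cut gives a short exact sequence in $E$-homology.

We will use the following standard resolution, in the style of Conner--Smith \cite{CS}.

\begin{lemma}\label{lem resolution}
Let $X$ be finite and even. There is a cofiber sequence $Z_1\to Z_0\to X$ in which $Z_0$ and $Z_1$ are finite with even, torsion-free homology.
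\end{lemma}
\begin{proof}
The module $BP_*X$ is an iterated extension of the modules $BP_*\otimes H_d(X)$. It is therefore finitely generated, even, and of projective dimension at most one. Each generator is represented by a map $S^d\to B\wedge X$, with $B$ a finite skeleton of $BP$. It lies in the image of the adjoint map from the $d$-th suspension of the dual of $B$. Let $Z_0$ be the wedge of these suspended duals and let $Z_1$ be the fiber of $Z_0\to X$. Then $BP_*Z_1$ is even and projective, hence free. So $H_*(Z_1)=\ZZ_{(2)}\otimes_{BP_*}BP_*Z_1$ is even and torsion-free.
\end{proof}

\subsection{Derived reductions}
A $\Gamma$-comodule is a $BP_*$-module $C$ with a descent isomorphism $\eta_L^*C\cong\eta_R^*C$. Since $\eta_L$ and $\eta_R$ are flat, the $\Tor$ groups of two comodules are comodules, compatibly with long exact sequences. They can be computed from any resolution by comodules that are free over $BP_*$.

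\begin{definition}
For a finite even spectrum $X$ and $i=0,1$, define the $\Gamma_n$-comodule
\[
T^n_i(X)=\Tor_i^{BP_*}(A_n,BP_*X).
\]
We call $X$ \emph{$n$-free} if $T^n_0(X)$ is free.
\end{definition}

Thus $T^n_1(X)$ and $T^n_0(X)$ are the kernel and cokernel of
\begin{equation}\label{eq two term}
BP_*Z_1/I_n\longrightarrow BP_*Z_0/I_n.
\end{equation}
For $n=\infty$ this map is $H_*(Z_1;\FF_2)\to H_*(Z_0;\FF_2)$. The Steenrod coaction on these groups is the reduction of the $\Gamma$-coaction, under $t_j\mapsto\bar\xi_j^{\,2}$. We obtain isomorphisms
\begin{equation}\label{eq infinity}
T^\infty_0(X)\cong H_{\mathrm{even}}(X;\FF_2),\qquad T^\infty_1(X)\cong\Sigma^{-1}H_{\mathrm{odd}}(X;\FF_2),
\end{equation}
which commute with Steenrod operations of even degree.

A cut gives an exact sequence of comodules
\begin{equation}\label{eq les}
0\to T^n_1(X')\to T^n_1(X)\to T^n_1(X'')\xrightarrow{\partial^n}T^n_0(X')\to T^n_0(X)\to T^n_0(X'')\to0.
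\end{equation}

\begin{lemma}\label{lem free}
Let $X$ be finite and even.
\begin{enumerate}
\item If $X$ is $n$-free, then both $T^n_i(X)$ are free, on generators whose degrees lie in $\supp X$. For every $A_n$-algebra $B$ we have
\[
\Tor_i^{BP_*}(B,BP_*X)=B\otimes_{A_n}T_i^n(X).
\]
In particular, $X$ is $m$-free for all $m\geq n$.
\item Let $X'\to X\to X''$ be a cut with $X'$ and $X''$ both $n$-free. Then $X$ is $n$-free if and only if $\partial^n=0$. For $m\geq n$, the map $\partial^m$ is the reduction of $\partial^n$ modulo $I_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
If the cokernel of \eqref{eq two term} is free, then its image and kernel are direct summands. They are therefore free, and homology commutes with base change. The degrees of the generators are given by \eqref{eq infinity}. This proves (1).

If $\partial^n=0$, then $T^n_0(X)$ is an extension of free modules. Conversely, suppose that $T^n_0(X)$ is free. By (1) and \eqref{eq infinity}, its rank is the sum of the ranks of $T^n_0(X')$ and $T^n_0(X'')$. The image of $\partial^n$ is then a submodule of rank zero in a free module over the domain $A_n$, so it vanishes. The last claim follows from (1) and naturality.
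\end{proof}

\subsection{Frobenius twists}
Squaring is an endomorphism of the Hopf algebroid $(A_n,\Gamma_n)$ that doubles degrees. For a free comodule $T$, let $T^{(r)}$ be its base change along the $r$-th power of this endomorphism. If $T$ has a homogeneous basis with $\psi(e_a)=\sum_bc_{ab}\otimes e_b$, then $T^{(r)}$ has coaction matrix $(c_{ab}^{2^r})$. The matrices of maps are twisted in the same way. Twisting preserves short exact sequences of free comodules and commutes with reduction modulo $I_m$.

\begin{definition}
A free comodule $T$ is \emph{$F$-trivial} if some $T^{(r)}$ has a homogeneous basis of primitive elements. A finite even spectrum $X$ is \emph{$n$-trivial} if it is $n$-free and both $T^n_0(X)$ and $T^n_1(X)$ are $F$-trivial.
\end{definition}

An $n$-trivial spectrum is $m$-trivial for all $m\geq n$. A finite even spectrum of length one is $1$-trivial, since it is a wedge of spheres and Moore spectra.

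\begin{lemma}\label{lem squares}
If $X$ is $n$-trivial for some $n$, then $Sq^i=0$ on $H^*(X;\FF_2)$ for all $i\geq2$.
\end{lemma}
\begin{proof}
The comodules $T^\infty_0(X)$ and $T^\infty_1(X)$ are $F$-trivial. Since $A_\infty=\FF_2$, every element of a suitable twist is primitive. Since $\Gamma_\infty$ is reduced, the same holds before twisting. By \eqref{eq infinity}, $Sq^{2^j}=0$ for all $j\geq1$. These operations and $Sq^1$ generate the Steenrod algebra, and $Sq^1Sq^1=0$.
\end{proof}

\begin{lemma}[Vanishing]\label{lem vanishing}
Let $1\leq n<\infty$, and let $f\colon T''\to T'$ be a map of $F$-trivial $\Gamma_n$-comodules. Suppose that every generator of $T''$ has larger degree than every generator of $T'$. Then $f\equiv0$ modulo $v_n$.
\end{lemma}
\begin{proof}
For large $r$, choose primitive bases of both twists. The entries of the matrix of $f^{(r)}$ are primitives of $A_n$ of positive degree, so they are divisible by $v_n$. Hence $f^{(r)}\equiv0$ modulo $v_n$. As $A_{n+1}$ is reduced, $f\equiv0$ modulo $v_n$.
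\end{proof}

\subsection{Test points}
\begin{definition}
A \emph{test point} is a homomorphism of ungraded rings $\chi\colon\Gamma\to\FF_2$ such that
\[
\chi\eta_L=\chi\eta_R,\qquad\chi(I_h)=0,\qquad\chi(t_1)=1.
\]
We write $\FF_\chi$ for $\FF_2$ regarded as a $BP_*$-algebra through $\chi$.
\end{definition}

Derived base change of the descent isomorphism along $\chi$ gives an automorphism of $\Tor^{BP_*}_*(\FF_\chi,C)$ for every comodule $C$. It is computed on a resolution by free comodules, where it acts by applying $\chi$ to the coaction matrices. We say that $\chi$ \emph{fixes} $X$ if this automorphism is the identity for $C=BP_*X$.

\begin{lemma}\label{lem evaluate}
Suppose that $\chi$ fixes $X$ and that $X$ is $n$-free for some $n\leq h$. Let $(c_{ab})$ be the coaction matrix of $T^n_i(X)^{(r)}$ in any homogeneous basis. Then $(\chi(c_{ab}))$ is the identity matrix.
\end{lemma}
\begin{proof}
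For $r=0$ this follows from Lemma \ref{lem free}(1) with $B=\FF_\chi$. Since $\chi(c^2)=\chi(c)$, it holds for the induced basis of each twist. Since $\chi\eta_L=\chi\eta_R$, a change of basis conjugates the matrix $(\chi(c_{ab}))$.
\end{proof}

\section{The gap and the action of the generator}
In this section we construct a test point that fixes every finite $N$-sparse spectrum.

\subsection{The periodic theory}
We recall some facts from \cite[Sections 5 and 11]{HHR}. The underlying spectrum of $\MUG$ is $MU^{\wedge h}$. Its homotopy ring carries a formal group law $F_0$, its translates $F_j=\gamma^jF_0$, and strict isomorphisms
\[
\phi_j=\gamma^j\phi_0\colon F_j\to F_{j+1}.
\]
This ring is universal for a chain $F_0\to\cdots\to F_{h-1}$ of formal group laws and strict isomorphisms. Moreover,
\begin{equation}\label{eq conjugation}
F_h(x,y)=-F_0(-x,-y),\qquad\phi_{h-1}\cdots\phi_0(x)=-[-1]_{F_0}(x).
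\end{equation}

For each non-trivial subgroup $H\subset G$ there are classes $\bar r^H_j\in\pi^{C_2}_{j\rho_2}\MUG$, where $\rho_2$ is the regular representation of $C_2$. The underlying class $r^H_j$ is the coefficient of $x^{j+1}$ in the strict isomorphism from $F_0$ to the $2$-typification of $F_{[G:H]}$. Put
\[
D=\prod_{e\neq H\subset G}N_{C_2}^G\big(\bar r^H_{2^{[G:H]}-1}\big),\qquad E=D^{-1}\MUG.
\]
We write $E_*$ for the underlying homotopy ring. It is obtained from $\pi_*MU^{\wedge h}$ by inverting the translates of the classes $r^H_{2^{[G:H]}-1}$, so it is even and torsion-free.

\begin{theorem}[Hill--Hopkins--Ravenel]\label{thm gap}
We have $\pi_i^GE=0$ for $i\equiv-1,-2,-3\pmod N$.
\end{theorem}

This combines three results of \cite{HHR}, each proved there for all cyclic $2$-groups. The Gap Theorem (Section 8) gives the vanishing for $i=-1,-2,-3$. The Periodicity Theorem (Section 9) gives a class in $\pi^G_*E$ of degree $2|G|\cdot2^{|G|/2}=N$ whose underlying class is a unit. The Homotopy Fixed Point Theorem (Section 10) says that $E$ is cofree, so multiplication by this class is an isomorphism on $\pi^G_*E$.

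\subsection{The test point}
\begin{construction}\label{cons kappa}
Let $\zeta$ be a primitive $2^k$-th root of unity. Take a Lubin--Tate formal module over $\ZZ_2[\zeta]$, in a $2$-typical coordinate, and let $F$ be its reduction to the residue field $\FF_2$. Normalize the valuation so that $\zeta-1$ has valuation $1$. An element of valuation $m$ then acts on $F$ by a series with leading term $x^{2^m}$.

The valuation of $2$ is $h$, so $F$ has height $h$. If $m$ is a power of $2$ with $m\leq h$, the valuation of $\zeta^m-1$ is $m$. Thus $\phi=[\zeta]$ is a strict automorphism of $F$ with
\begin{equation}\label{eq leading}
\phi^m(x)=x+x^{2^m}+\text{higher terms},\qquad\phi^h=[-1]_F.
\end{equation}
Let $\kappa\colon\pi_*MU^{\wedge h}\to\FF_2$ classify the chain $F\xrightarrow{\phi}\cdots\xrightarrow{\phi}F$.
\end{construction}

\begin{lemma}
We have $\kappa\gamma=\kappa$, and $\kappa$ extends to a ring homomorphism $E_*\to\FF_2$.
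\end{lemma}
\begin{proof}
By \eqref{eq conjugation}, $\kappa$ sends $F_h$ to $F$ and $\phi_{h-1}$ to $[-1]_F\circ\phi^{1-h}=\phi$. So $\kappa\gamma$ and $\kappa$ classify the same chain. Since $F$ is $2$-typical, $\kappa(r^H_j)$ is the coefficient of $x^{j+1}$ in $\phi^{[G:H]}$. For $j=2^{[G:H]}-1$ this is $1$, by \eqref{eq leading}.
\end{proof}

Let $\iota\colon BP\to E$ be the map of underlying ring spectra given by the $2$-typification of $F_0$. The product of $\gamma\iota$ and $\iota$ induces a ring homomorphism $\tilde\chi\colon\Gamma\to E_*$. If $z\in BP_*Z$ has $\psi(z)=\sum c\otimes z'$, then
\begin{equation}\label{eq gamma}
\gamma\iota_*(z)=\sum\tilde\chi(c)\,\iota_*(z')\quad\text{in }E_*Z.
\end{equation}
From now on we put $\chi=\kappa\tilde\chi$. This homomorphism classifies the strict automorphism $\phi$ of $F$, or its inverse, according to convention. Since $F$ has height $h$ and $\phi^{\pm1}(x)=x+x^2+\cdots$, it is a test point.

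\begin{proposition}\label{prop fixed}
The test point $\chi$ fixes every finite $N$-sparse spectrum $X$.
\end{proposition}
\begin{proof}
Give $X$ and its sections the trivial $G$-action. For a section $Y$, put
\[
R=\bigoplus_m\pi^G_{Nm}E,\qquad Q(Y)=\bigoplus_m\pi^G_{Nm}(E\wedge Y).
\]
The cells of $Y$ have dimensions congruent to $0$ or $1$ modulo $N$. By Theorem \ref{thm gap}, $\pi^G_{Nm-1}(E\wedge Y)=0$ for all $m$. Hence every cut of $Y$ gives an exact sequence
\begin{equation}\label{eq Q}
Q(Y')\to Q(Y)\to Q(Y'')\to0.
\end{equation}
The same theorem shows that if $N$ divides $d$, then $Q(\Sigma^dS/2^m)$ is generated over $R$ by the bottom cell.

Write each $X[d,d]$ as a wedge of spheres and Moore spectra. By \eqref{eq Q}, the bottom cell $g$ of each summand lifts to a class $\hat g\in\pi_d^G(E\wedge X^{(d+1)})$. By induction on $d$, the lifts of degree at most $d$ generate $Q(X^{(d+1)})$ over $R$. If $g$ has order $2^m$, then $2^m\hat g$ maps to zero in $Q(X[d,d])$. There is therefore a relation
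\begin{equation}\label{eq relation}
2^m\hat g=\sum_{|g'|<d}a_{g'}\,\hat g',\qquad a_{g'}\in R.
\end{equation}

Let $L_0$ be the free $E_*$-module on the classes $\hat g$, and let $L_1$ be the free $E_*$-module on the relations \eqref{eq relation}. Restriction to the trivial group gives a complex
\[
0\to L_1\to L_0\to E_*X\to0.
\]
Filter it by $d$. Each graded piece is the tensor product of $E_*$ with a free resolution of $H_d(X)$. As $E_*$ is torsion-free, the complex is exact.

Classes restricted from $G$ are invariant under $\gamma$. The resolution is therefore equivariant if $\gamma$ acts semilinearly on $L_0$ and $L_1$, fixing their bases. Since $\kappa\gamma=\kappa$, it follows that $\gamma$ acts as the identity on
\[
\Tor_*^{E_*}(\FF_2,E_*X),
\]
where $\FF_2$ is an $E_*$-algebra through $\kappa$.

We can also compute this action from the equivariant free resolution $0\to E_*Z_1\to E_*Z_0\to E_*X\to0$ given by Lemma \ref{lem resolution}. We have
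\[
\FF_2\otimes_{E_*}E_*Z_i=\FF_\chi\otimes_{BP_*}BP_*Z_i.
\]
By \eqref{eq gamma}, $\gamma$ acts on the right-hand side by applying $\chi$ to the coaction matrix. Hence $\chi$ fixes $X$.
\end{proof}

\section{Cocycles modulo invariant prime ideals}\label{sec cocycles}
In this section we show that, up to Frobenius twists, the only cocycles that survive two further reductions are the powers $t_1^{2^j}$. Fix $2\leq n<\infty$ and write
\[
u=v_n,\qquad v=v_{n+1},\qquad w=v_{n+2}.
\]
Define $x_i\in v^{-1}A_n$ and integers $a_i$ by
\[
x_0=v,\quad a_0=1,\qquad x_1=v^2+u^2v^{-1}w,\quad a_1=2,
\]
and for $i\geq2$ by
\[
(x_i,a_i)=
\begin{cases}
\big(x_{i-1}^2+u^{b_i}v^{2^{i-1}+1},\ 2a_{i-1}+1\big)&\text{if }i\equiv1\pmod n,\\
\big(x_{i-1}^2,\ 2a_{i-1}\big)&\text{otherwise.}
\end{cases}
\]
Here $b_i=(2^{i-1}-1)(2^{n+1}-1)/(2^n-1)$.

\begin{theorem}[{\cite[Theorem 5.10]{MRW}, see also \cite[Section 5.2]{Green}}]\label{thm MRW}
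The primitives of $v^{-1}A_n/u^\infty$ are spanned over $\FF_2$ by the elements $1/u^a$ with $a\geq1$, and the elements $x_i^s/u^a$ with $i\geq0$, $s$ an odd integer, and $1\leq a\leq a_i$.
\end{theorem}

The module $v^{-1}A_n/u^\infty$ has a basis consisting of the Laurent monomials with negative exponent of $u$. Its submodule $A_n/u^\infty$ is spanned by those with non-negative exponent of $v$. Define the \emph{order} of a monomial to be the sum of its exponents of $u$ and $v$.

\begin{lemma}\label{lem primitives}
Every homogeneous primitive $y\in A_n/u^\infty$ of positive degree has the form
\[
y=y_0+\epsilon(v/u)^{2^i},
\]
where $\epsilon\in\FF_2$ and $y_0$ is a primitive that is a sum of monomials of positive order.
\end{lemma}
\begin{proof}
The first case of the recursion occurs only at indices $j\geq n+1\geq3$, and there $b_j\geq2^j-1$. It follows that $a_i\leq\frac54\cdot2^i$ and that
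\[
x_i=v^{2^i}+m_i+z_i.
\]
Here $m_0=0$, and $m_i=u^{2^i}v^{-2^{i-1}}w^{2^{i-1}}$ for $i\geq1$. The term $z_i$ is a polynomial in $u$ and $v$, each of whose monomials has exponent of $u$ at least $\frac78\cdot2^i$ and order at least $\frac32\cdot2^i$. In particular, $x_i^2\equiv v^{2^{i+1}}$ modulo $u^{a_i}$. For odd $s$ and $a\leq a_i$ we obtain
\begin{equation}\label{eq expansion}
x_i^s/u^a=v^{(s-1)2^i}\big(v^{2^i}+m_i+z_i\big)/u^a.
\end{equation}

By Theorem \ref{thm MRW}, $y$ is a sum of distinct elements \eqref{eq expansion} of the same degree. All of them have $s\geq1$, because this degree is positive. If $s\geq3$, every monomial in \eqref{eq expansion} has positive order. If $s=1$, this holds for the monomials of $z_i/u^a$.

Suppose that a term with $s=1$ and $a>2^i$ occurs. Then $i\geq1$, and $m_i/u^a$ is a non-zero monomial in which $v$ has exponent $-2^{i-1}$. The only non-zero monomials with negative exponent of $v$ in our sum are of this form, and $a$ is determined by $i$ and the degree. So this monomial cannot cancel, which contradicts $y\in A_n/u^\infty$.

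Hence $a\leq2^i$ whenever $s=1$, and then $m_i/u^a=0$. The remaining monomial $v^{2^i}/u^a$ has positive order unless $a=2^i$. That can happen for at most one $i$ in a given degree. Finally, $(v/u)^{2^i}$ is primitive by \eqref{eq right unit}, so $y_0$ is primitive.
\end{proof}

\begin{proposition}\label{prop cocycles}
Let $n\geq2$, and let $c\in\Gamma_n$ be a cocycle of positive degree. Then the image of $c^{2^n}$ in $\Gamma_{n+2}$ is cohomologous to $0$ or to $t_1^{2^j}$ for some $j$.
\end{proposition}
\begin{proof}
The change of rings theorem of Miller--Ravenel \cite{MR} states that
\[
u^{-1}\Ext_{\Gamma_n}(A_n,A_n)\cong\Ext_{\Sigma(n)}\big(\FF_2[u^{\pm1}],\FF_2[u^{\pm1}]\big),
\]
where
\[
\Sigma(n)=\FF_2[u^{\pm1}][t_1,t_2,\ldots]/\big(t_j^{2^n}-u^{2^j-1}t_j\big).
\]
Every $x\in\Sigma(n)$ of degree $2t$ satisfies $x^{2^n}=u^tx$. Indeed, this holds for the generators and is preserved by sums and products.

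Let $|c|=2t$. It follows that the class of the cocycle $c'=c^{2^n}+u^tc$ is killed by a power of $u$. Since $t>0$, the cocycles $c'$ and $c^{2^n}$ have the same image in $\Gamma_{n+2}$. The long exact sequence of
\[
0\to A_n\to u^{-1}A_n\to A_n/u^\infty\to0
\]
shows that $[c']=\delta(y)$ for a primitive $y\in A_n/u^\infty$ of positive degree. Write $y=y_0+\epsilon(v/u)^{2^i}$ as in Lemma \ref{lem primitives}.

For large $a$ we have $y_0=g/u^a$ with $g\in(u,v)^{a+1}$. The ideal $(u,v)$ is invariant and $y_0$ is primitive, so
\[
\eta_Rg-g\in(u,v)^{a+1}\Gamma_n\cap u^a\Gamma_n=u^a(u,v)\Gamma_n.
\]
The equality holds because $\Gamma_n$ is a polynomial ring with $u$ and $v$ among its generators. Thus the representative $(\eta_Rg-g)/u^a$ of $\delta(y_0)$ vanishes in $\Gamma_{n+2}$.

By \eqref{eq right unit}, $\delta\big((v/u)^{2^i}\big)$ is represented by $(t_1^{2^n}+ut_1)^{2^i}$. This reduces to $t_1^{2^{n+i}}$.
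\end{proof}

\section{Induction theorems}
We now prove two theorems that pass from sections to the whole spectrum. The first controls freeness and the second controls the coaction. Each replaces $I_n$ by $I_{n+2}$.

\begin{theorem}[Induction Theorem A]\label{thm induction A}
Let $1\leq n<\infty$. Divide a finite even spectrum $X$ into four consecutive, possibly trivial, sections $X_1,X_2,X_3,X_4$, in increasing order of degree. Let $X_{12}$, $X_{23}$ and $X_{34}$ be the sections formed by adjacent pairs. If each $X_j$ is $n$-trivial and $X_{12},X_{23},X_{34}$ are $n$-free, then $X$ is $(n+2)$-free.
\end{theorem}
\begin{proof}
By Lemma \ref{lem free}, for all $m\geq n$ there are short exact sequences of free comodules
\begin{gather*}
0\to T^m_1(X_3)\to T^m_1(X_{34})\to T^m_1(X_4)\to0,\\
0\to T^m_0(X_1)\to T^m_0(X_{12})\to T^m_0(X_2)\to0.
\end{gather*}
They are compatible with reduction. Consider the connecting map $\partial^m\colon T^m_1(X_{34})\to T^m_0(X_{12})$ of the cut $X_{12}\to X\to X_{34}$.

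By naturality, the component $T^n_1(X_3)\to T^n_0(X_2)$ of $\partial^n$ is the connecting map for $X_{23}$. It vanishes because $X_{23}$ is $n$-free. So $\partial^n$ induces comodule maps
\[
T^n_1(X_3)\to T^n_0(X_1),\qquad T^n_1(X_4)\to T^n_0(X_2).
\]
Both vanish modulo $v_n$ by Lemma \ref{lem vanishing}. Hence $\partial^{n+1}$ factors through a comodule map
\[
T^{n+1}_1(X_4)\to T^{n+1}_0(X_1).
\]
This map vanishes modulo $v_{n+1}$ by the same lemma. Thus $\partial^{n+2}=0$, and $X$ is $(n+2)$-free.
\end{proof}

\begin{theorem}[Induction Theorem B]\label{thm induction B}
Let $2\leq n\leq h-2$, and let $X'\to X\to X''$ be a cut of a finite even spectrum. Suppose that $X'$ and $X''$ are $n$-trivial, that $X$ is $n$-free, and that $\chi$ fixes $X$. Then $X$ is $(n+2)$-trivial.
\end{theorem}
\begin{proof}
Fix $i\in\{0,1\}$. By Lemma \ref{lem free} and \eqref{eq les}, there is a short exact sequence of free comodules
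\[
0\to T^n_i(X')\to T^n_i(X)\to T^n_i(X'')\to0.
\]
After a Frobenius twist, the outer terms have homogeneous primitive bases. Let $\{e'_b\}$ be such a basis of the first term, and let $\{e''_a\}$ be homogeneous lifts of such a basis of the last. Then
\[
\psi(e'_b)=1\otimes e'_b,\qquad\psi(e''_a)=1\otimes e''_a+\sum_bc_{ab}\otimes e'_b.
\]
Each $c_{ab}$ is a cocycle, by coassociativity. It has positive degree, because $\supp X''$ lies above $\supp X'$.

Twist $n$ more times and reduce modulo $I_{n+2}$. By Proposition \ref{prop cocycles}, each entry is now cohomologous to $0$ or to a power $t_1^{2^j}$. Replacing $e''_a$ by $e''_a+xe'_b$ changes the entry $c_{ab}$ by the coboundary of $x$ and changes no other entry. So we can choose the lifts such that every $c_{ab}$ is equal to $0$ or to some $t_1^{2^j}$.

Since $n+2\leq h$, Lemma \ref{lem evaluate} gives $\chi(c_{ab})=0$. As $\chi(t_1)=1$, all $c_{ab}$ vanish. Hence $T^{n+2}_i(X)$ is $F$-trivial.
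\end{proof}

\section{The Steenrod squares of sparse spectra}
In this section we combine the induction theorems with Proposition \ref{prop fixed} to prove the main theorem, and then give the applications.

\subsection{Structure of sparse spectra of bounded length}
\begin{proposition}\label{prop structure}
Let $0\leq e\leq h/2-1$, and let $X$ be a finite $N$-sparse spectrum.
\begin{enumerate}
\item If $X$ has length at most $2^e$, then it is $(2e+2)$-trivial.
\item If $X$ has length at most $2^{e+1}$, then it is $(2e+2)$-free.
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on $e$. A finite even spectrum of length at most one is $1$-trivial, which gives (1) for $e=0$. If $X$ has length two, cut it into two sections of length one. Lemma \ref{lem vanishing} gives $\partial^2=0$, so $X$ is $2$-free.

Assume both statements for $e$, and suppose that $e+1\leq h/2-1$. Put $n=2e+2$, so that $2\leq n\leq h-2$. All sections of $X$ are finite and $N$-sparse.

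If $X$ has length at most $2^{e+1}$, it is $n$-free by (2). Cut it into two sections of length at most $2^e$, which are $n$-trivial by (1). The test point $\chi$ fixes $X$ by Proposition \ref{prop fixed}. Theorem \ref{thm induction B} shows that $X$ is $(n+2)$-trivial.

If $X$ has length at most $2^{e+2}$, divide it into four consecutive sections of length at most $2^e$. These are $n$-trivial by (1), and the sections formed by adjacent pairs are $n$-free by (2). Theorem \ref{thm induction A} shows that $X$ is $(n+2)$-free.
\end{proof}

\begin{theorem}\label{thm main}
Let $X$ be an $N$-sparse spectrum. If $i\geq2$ and $Sq^i\colon H^a(X;\FF_2)\to H^{a+i}(X;\FF_2)$ is non-zero, then $\supp X\cap[a-1,a+i]$ has more than $\ell$ elements.
\end{theorem}
\begin{proof}
Suppose that this set has at most $\ell=2^{h/2-1}$ elements. It is the support of the section
\[
Y=X\big[\,2\lfloor a/2\rfloor,\ 2\lfloor(a+i)/2\rfloor\,\big],
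\]
and $Sq^i$ is non-zero on $H^a(Y;\FF_2)$. The dual operation is non-zero on some mod $2$ homology class, which comes from a finite subcomplex $Y'\subset Y$. So $Sq^i$ is non-zero on $H^a(Y';\FF_2)$.

The spectrum $Y'$ is $N$-sparse of length at most $\ell$. By Proposition \ref{prop structure} with $e=h/2-1$, it is $h$-trivial. This contradicts Lemma \ref{lem squares}.
\end{proof}

\begin{corollary}\label{cor all r}
Let $r\geq8$ and let $X$ be $2^r$-sparse. If $i\geq2$ and $Sq^i$ is non-zero on $H^a(X;\FF_2)$, then $\supp X\cap[a-1,a+i]$ has more than $\frac14(2^r/r)^{1/4}$ elements.
\end{corollary}
\begin{proof}
Choose the largest $k\geq3$ for which $N=4h\cdot2^h$ is at most $2^r$. Then $X$ is $N$-sparse, $h<r$, and $2^r<8h\cdot4^h$. Therefore $\ell^4=4^h/16>2^r/(256r)$, and Theorem \ref{thm main} applies.
\end{proof}

\subsection{Doubles of modules}
\begin{corollary}\label{cor doubles}
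Let $M$ be a finite module over the Steenrod algebra on which $Sq^i\neq0$ for some $i\geq1$. If $r\geq8$ and $H^*(S/2;\FF_2)\otimes\Phi^rM$ is the mod $2$ cohomology of a finite spectrum, then
\[
2^r<256\,r\,(i+1)^4.
\]
\end{corollary}
\begin{proof}
Let $X$ be such a spectrum. The Bockstein maps its even cohomology isomorphically onto its odd cohomology. So $H_*(X)$ consists of $\FF_2$-vector spaces in degrees divisible by $2^r$. The operation $Sq^{2^ri}$ is non-zero in some degree $a$ divisible by $2^r$. The interval $[a-1,a+2^ri]$ contains $i+1$ multiples of $2^r$. Corollary \ref{cor all r} gives $i+1>\frac14(2^r/r)^{1/4}$.
\end{proof}

\subsection{Cup squares and Stiefel--Whitney classes}
Our last statement makes no assumption on the length. Note that $\ell N=N^{3/2}/\sqrt{16h}$.

\begin{corollary}\label{cor spaces}
On every $N$-sparse spectrum, $Sq^i=0$ for $2\leq i<\ell N$. Consequently, if $B$ is a connected space whose $2$-local homology is concentrated in degrees divisible by $N$, then:
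\begin{enumerate}
\item every $x\in H^d(B;\FF_2)$ with $0<d<\ell N$ satisfies $x^2=0$;
\item every spherical fibration over $B$ has $w_i=0$ for $0<i<\ell N$.
\end{enumerate}
\end{corollary}
\begin{proof}
If $2\leq2^j\leq\ell N/2$, an interval $[a-1,a+2^j]$ contains at most $\ell/2+1\leq\ell$ multiples of $N$. So $Sq^{2^j}=0$ by Theorem \ref{thm main}. These operations and $Sq^1$ generate the Steenrod algebra in degrees below $\ell N$, which proves the first claim.

For (1), apply this to the suspension spectrum of $B$, using $x^2=Sq^dx$ and $H^1(B;\FF_2)=0$. For (2), the fibration is orientable because $H^1(B;\FF_2)=0$. Its Thom spectrum, with Thom class $U$ in degree zero, is therefore $N$-sparse. Hence $w_iU=Sq^iU=0$ in the stated range.
\end{proof}

\end{document}
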